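# Exact dynamics and absence of a Markovian regime for a qubit in a generic environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a qubit with a transverse coupling to a random matrix environment. For a large environment we obtain its quantum channel exactly up to the Heisenberg time, for every level splitting and coupling strength. The solution is a convergent series around a Lindblad semigroup, with an explicit bound on each term. We prove that for nonzero splitting and coupling the process is neither divisible nor contractive on any initial time interval. The Markovian region suggested by earlier simulations is therefore a region of small but nonzero memory. We calculate its size in the golden rule regime. At fixed splitting and time in units of the decay rate, the divisibility measure falls as the inverse fourth power of the coupling, and the trace distance measures fall as the inverse twelfth power.

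## I. Introduction

An open quantum system without memory is described by a Lindblad equation [1]. Deviations from this behavior are usually detected through a failure of divisibility [2] or a temporary growth of the trace distance between two states [3,4]. Deciding whether such a deviation is exactly zero requires analytical control of the dynamics, which is rarely available for a complex environment.

Random matrices provide a generic model of such an environment. Carrera, Gorin and Seligman [5] introduced the model studied here and solved it to second order in the coupling. Carrera, Gorin and Pineda [6] derived Markovianity criteria for its channel and evaluated them numerically. Their data suggested three regimes: a Markovian one, one that is contractive but not divisible, and a strongly non-Markovian one. They noted that sampling noise makes the first two hard to establish. To our knowledge, an exact solution has been available only at zero level splitting, where the channel reduces to the fidelity amplitude of Stöckmann and Schäfer [7].

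In this paper we solve the model for arbitrary splitting and coupling, up to the Heisenberg time. We show that neither of the first two regimes exists in the strict sense. We also derive the asymptotic values of the three measures used in Ref. [6], which explain why those regimes appear in simulations.

A decay rate that is negative at all times [8] has been reported for bosonic baths [9,10]. In particular, Gulácsi and Burkard [10] found one for transverse coupling in the Born approximation. Our argument holds to all orders and also excludes contractivity. The resummation uses the supersymmetry method [11] in Dyson–Maleev coordinates [12], together with the Gaussian behavior of spectral traces before the Heisenberg time [13]. We use these tools as identities between power series, and we prove convergence separately.

Section II defines the model and reduces its channel to two real functions. Section III derives the consequences for the Markovianity criteria. Section IV contains the solution and its applications, and Sec. V concludes. The longer proofs are in the appendices.

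## II. Model

### A. The Hamiltonian

The qubit and an environment of dimension $N$ evolve under

$$
H=\frac{\Delta}{2}\,\sigma_z\otimes 1+1\otimes H_{\rm e}+\lambda\,\sigma_x\otimes V. \tag{1}
$$

The matrix $V$ belongs to the Gaussian unitary ensemble (GUE), with $\langle V_{ij}V_{kl}\rangle=\delta_{il}\delta_{jk}$. The levels $E_j$ of $H_{\rm e}$ come from an independent GUE matrix and have asymptotic mean density $\nu(E/N)$. We treat both usual conventions:

- the *unfolded* spectrum of Ref. [5], with $\nu(\xi)=1$ for $|\xi|<1/2$;
- the *semicircle* spectrum, with $\nu(\xi)=(1-\pi^2\xi^2/4)^{1/2}$ for $|\xi|<2/\pi$.

At density $\nu$, the Heisenberg time and the golden rule rate are

$$
t_{\rm H}=2\pi\nu,\qquad \Gamma=4\pi\nu\lambda^2 .
$$

The limit $N\to\infty$ is taken at fixed $\Delta$, $\lambda$ and $t$.

### B. Quantum channel formalism

As in Ref. [6], the environment starts in the maximally mixed state:

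$$
\Lambda_t[\varrho]=\frac1N\left\langle {\rm tr_e}\; e^{-iHt}(\varrho\otimes1)\,e^{iHt}\right\rangle . \tag{2}
$$

This channel is unital. It acts on the Bloch vector $(x,y,z)$ through the matrix $M_{ab}=\langle{\rm Tr}\,\sigma_a(t)\sigma_b\rangle/2N$, where $\sigma_a(t)=e^{iHt}\sigma_ae^{-iHt}$.

Conjugation with $\sigma_z$ amounts to $V\to-V$, so the $z$ axis decouples [6]. There is a further constraint. The coupling commutes with $\sigma_x$, and hence $\dot\sigma_x=-\Delta\sigma_y$ exactly. Since the time evolution can be moved to either factor under the trace, $\dot M_{xb}=-\Delta M_{yb}$ and $\dot M_{ax}=\Delta M_{ay}$. Therefore

$$
M=\begin{pmatrix}X&-S&0\\ S&Y&0\\ 0&0&Z\end{pmatrix},\qquad
S=\Delta\int_0^tY\,dt',\qquad X=1-\Delta\int_0^tS\,dt'. \tag{3}
$$

The two real functions $Y$ and $Z$ determine the channel. In the notation of Ref. [6], $2r-1=Z$, $z_1=(X+Y)/2+iS$ and $z_2=(X-Y)/2$. The form (3) is preserved under locally uniform limits.

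## III. Non-Markovianity measures

Wherever $M$ is differentiable and invertible, Eq. (3) gives the time-local equation

$$
\dot x=-\Delta y,\qquad \dot y=(\Delta+\kappa)\,x-\gamma y,\qquad \dot z=-\gamma_z z. \tag{4}
$$

The functions $\kappa$, $\gamma$ and $\gamma_z$ depend on time but not on the initial state.

### A. Divisibility

A process is divisible if all its intermediate maps are completely positive. Reference [6] expresses this as $\delta_2\le\delta_q\le\delta_1$. Here $\delta_q=\gamma_z/2$. In the equation of motion for $x+iy$, the coefficient of $x+iy$ has real part $-\delta_1$, and the coefficient of $x-iy$ has modulus $\delta_2$. Equation (4) gives

$$
\delta_1=\frac{\gamma}{2},\qquad \delta_2=\frac12\sqrt{\gamma^2+\kappa^2}. \tag{5}
$$

Thus $\delta_2\ge\delta_1$ always, and the double inequality can only hold as a double equality.

The measure of Rivas, Huelga and Plenio is $\mathcal N_{\rm RHP}(t)=\int_0^t g\,dt'$. For $\delta_q\ge0$, the expression for $g$ in Ref. [6] becomes

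$$
g=(\delta_q-\delta_1)_++(\delta_2-\delta_q)_+ , \tag{6}
$$

where $a_+=\max(a,0)$.

### B. Contractivity

Let $T(t)$ be the length of a Bloch vector that initially has unit length. It equals the trace distance between the two corresponding antipodal states. The process is contractive if $T$ never increases, for any initial direction. The measure of Breuer, Laine and Piilo, $\mathcal N_{\rm BLP}(t)$, is the total increase of $T$ up to time $t$, maximized over directions. From Eq. (4),

$$
T\dot T=y(\kappa x-\gamma y)-\gamma_z z^2. \tag{7}
$$

This quadratic form has no $x^2$ term, so it takes positive values unless $\kappa=0$. This has a strong consequence.

**Result 1.** *Let $\Delta\ne0$, and let $M$ have the form (3) with $Y$ continuous and $Y(0)=1$. If the process is contractive on some interval $[0,t_0]$, then there is a constant $\Gamma_0$ such that, for small $t$,*

$$
\ddot X+\Gamma_0\dot X+\Delta^2X=0. \tag{8}
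$$

*Proof.* For small $t>0$ the $xy$ block of $M$ is invertible and $\dot X\neq0$. Suppose first that $Y$ is smooth. Contractivity gives $\kappa=0$, so every solution of Eq. (4) satisfies $\ddot x+\gamma\dot x+\Delta^2x=0$. By the first row of $M$, both $X$ and $\dot X$ satisfy this equation. Differentiating the equation for $X$ and subtracting the one for $\dot X$ gives $\dot\gamma\dot X=0$. Hence $\gamma$ is constant.

If $Y$ is only continuous, contractivity makes $S^2+Y^2$ monotone, so $Y$ has bounded variation near $t=0$. The $xy$ parts of Eqs. (4) and (7) then hold with $\kappa\,dt$ and $\gamma\,dt$ read as measures, and again $\kappa=0$. The equation for $X$ shows that $\gamma$ is a continuous function for $t>0$. The equation for $\dot X$ then gives $X$ three continuous derivatives. Thus $\gamma$ is differentiable, and the previous argument applies. ∎

Contractivity therefore forces the motion in the $xy$ plane to be an exact semigroup at short times.

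### C. Maximal recovery

The maximal distinguishability recovery [4], $\mathcal N_{\rm MDR}(t)$, is the largest value of $T(t_2)-T(t_1)$ over initial directions and $t_1\le t_2\le t$. It is positive exactly when the process is not contractive on $[0,t]$, and $\mathcal N_{\rm MDR}\le\mathcal N_{\rm BLP}$.

## IV. Exact results

### A. Solution up to the Heisenberg time

Fix a density $\nu$. On $2\times2$ matrices, define

$$
\mathcal L\varrho=-\frac{i\Delta}{2}[\sigma_z,\varrho]-\frac{\Gamma}{4}[\sigma_x,[\sigma_x,\varrho]],\qquad
A_\mu\varrho=\sigma_\mu[\sigma_x,\varrho],\qquad B_\mu\varrho=\sigma_\mu\varrho ,
$$

where $\mu\in\{0,x,y,z\}$ and $\sigma_0=1$. For a word of such maps, write

$$
[F_n\cdots F_1]_t=\int_{0<t_1<\dots<t_n<t}d^nt\;\; e^{(t-t_n)\mathcal L}F_n\cdots e^{(t_2-t_1)\mathcal L}F_1e^{t_1\mathcal L}.
$$

A pairing of $\{1,\dots,2k\}$ is an involution $\omega$ without fixed points. Its faces are the cycles of $j\mapsto\omega(j)+1 \pmod{2k}$. Harer and Zagier [14] proved that

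$$
\sum_\omega n^{{\rm faces}(\omega)}=(2k-1)!!\sum_{j\ge1}2^{j-1}\binom{k}{j-1}\binom nj . \tag{9}
$$

In particular, the set $\mathcal P_k$ of pairings with one face is empty for odd $k$, and has $(2k-1)!!/(k+1)$ elements for even $k$. We define

$$
\begin{aligned}
\Lambda^{(\nu)}_t=e^{t\mathcal L}+\sum_{k=2,4,\dots}\frac{1}{2^k}\sum_{\omega\in\mathcal P_k}\sum_{\mu}\Big\{&\lambda^{2k}\,[A_{\mu_{2k}}\cdots A_{\mu_1}]_t\\
&-\frac{\lambda^{2k-2}}{t_{\rm H}}\,B_{\mu_{2k}}[A_{\mu_{2k-1}}\cdots B_{\mu_{\omega(2k)}}\cdots A_{\mu_1}]_t\Big\}.
\end{aligned} \tag{10}
$$

The inner sum runs over the $4^k$ sequences with $\mu_j=\mu_{\omega(j)}$. In the last bracket, only the letter at position $\omega(2k)$ is a $B$.

In the norm induced by the Hilbert–Schmidt norm, $\|e^{t\mathcal L}\|\le1$, $\|A_\mu\|=2$ and $\|B_\mu\|=1$. The term of order $k$ is therefore bounded by

$$
\frac{(4\lambda^2t^2)^{k}}{(k+1)!}+\frac{2t}{t_{\rm H}}\,\frac{k\,(4\lambda^2t^2)^{k-1}}{(k+1)!}. \tag{11}
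$$

For complex arguments, the same bound holds with absolute values and an extra factor $e^{|t|\|\mathcal L\|}$. The series is thus entire in $t$, $\Delta$ and $\lambda$.

**Result 2.** *For both spectra and all $\Delta,\lambda$, the channel (2) converges as $N\to\infty$, locally uniformly in $t$. For the unfolded spectrum the limit is*

$$
\Lambda_t=\Lambda^{(1)}_t,\qquad 0\le t\le2\pi. \tag{12}
$$

*For the semicircle spectrum, let $I$ be a compact interval on which $2\pi\nu\ge t>0$. Then, with an absolute constant in the error,*

$$
\Lambda_t=\int_I\nu(\xi)\,\Lambda_t^{(\nu(\xi))}\,d\xi+O\Big(1-\int_I\nu\,d\xi\Big). \tag{13}
$$

The proof is given in Appendices A and B.

*The case $\Delta=0$.* Write $\frac12\sum_\mu\sigma_\mu\otimes\sigma_\mu=\sum_{ij}|i\rangle\langle j|\otimes|j\rangle\langle i|$ in the eigenbasis of $\sigma_x$. Only one term per pair contributes to a given coherence, and Eq. (10) sums to

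$$
Y=Z=e^{-\Gamma t}\Big(1-\frac{t}{t_{\rm H}}\frac{d}{da}\Big)\frac{\sinh a}{a}\,\bigg|_{a=2\lambda^2t^2}.
$$

This agrees with the fidelity amplitude of Ref. [7] for $t\le t_{\rm H}$.

*The first correction.* We use the subscript $0$ for the entries of $e^{t\mathcal L}$ and the subscript $2$ for the term $k=2$. With $D=s(s+\Gamma)+\Delta^2$, the Laplace transforms of $X_0,S_0,Y_0,Z_0$ are, respectively,

$$
u=\frac{s+\Gamma}{D},\qquad p=\frac{\Delta}{D},\qquad q=\frac sD,\qquad v=\frac1{s+\Gamma}.
$$

Appendix C gives the transforms of $Y_2$ and $Z_2$:

$$
\begin{aligned}
t_{\rm H}^2\tilde Y_2&=\Gamma^2q\big[(p^2+q^2)^2+v^2(3q^2-p^2)\big]+\frac{\Gamma q}{2}\big[q(u^2-q^2+2p^2-3v^2-s^{-2})-2p^2u\big],\\
t_{\rm H}^2\tilde Z_2&=\Gamma^2v^3(3q^2-p^2+v^2)-\frac{\Gamma v}{2}\Big[\frac{2(qu-p^2)}{s}+v(3q^2-2p^2+v^2-u^2-s^{-2})\Big].
\end{aligned} \tag{14}
$$

These are rational functions, so $Y_2$ and $Z_2$ are elementary. By Eq. (3), $S_2=\Delta\int_0^tY_2\,dt'$ and $X_2=-\Delta\int_0^tS_2\,dt'$. At order $\lambda^2$ one recovers the linear response result of Ref. [5] for $t\le t_{\rm H}$.

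### B. Absence of a Markovian regime

**Result 3.** *Let $\Delta\ne0$, $\lambda>0$ and $t_0>0$. The process is neither contractive nor divisible on $[0,t_0]$. This holds for both spectra, for every finite $N$ and for $N\to\infty$. In the unfolded limit, contractivity fails at all but finitely many times in $(0,t_{\rm H})$.*

*Proof.* Divisibility implies contractivity, so it suffices to exclude Eq. (8). That equation would imply

$$
Y=1-\Gamma_0t+\tfrac12(\Gamma_0^2-\Delta^2)\,t^2+O(t^3). \tag{15}
$$

For finite $N$, we have $\dot Y(0)=0$ and $\ddot Y(0)=-\Delta^2-4\lambda^2N$. This contradicts Eq. (15).

In the unfolded limit, Eq. (11) and the behavior of Eq. (14) at large $s$ give

$$
Y=Y_0-\frac{\Gamma t^3}{3t_{\rm H}^2}+O(t^4). \tag{16}
$$

The linear term forces $\Gamma_0=\Gamma$. Equation (8) then gives $Y=Y_0$, which contradicts the cubic term.

In the semicircle limit, use Eq. (13) with $I=\{\xi:2\pi\nu(\xi)\ge t\}$. The omitted weight is $O(t^3)$. By Eq. (11), $\nu\|\Lambda_t^{(\nu)}-e^{t\mathcal L}\|=O(t^3)$ uniformly on $I$. Hence

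$$
Y=1-\overline{\Gamma}\,t+\tfrac12\big(\overline{\Gamma^2}-\Delta^2\big)t^2+O(t^3),
$$

where the bar denotes the average with weight $\nu\,d\xi$. Since $\nu$ is not constant, $\overline{\Gamma^2}>\overline\Gamma^{\,2}$. This again contradicts Eq. (15).

Finally, in the unfolded limit $\det M$ and $\kappa\det M$ extend to entire functions. The first equals one at $t=0$. The second is not identically zero, because $\kappa\equiv0$ leads to Eq. (8). Both have finitely many zeros in $[0,t_{\rm H}]$, and Eq. (7) gives the last statement. ∎

### C. Three measures in the golden rule regime

We now take the unfolded limit and introduce

$$
\varepsilon=\frac1{\Gamma t_{\rm H}}=\frac{1}{8\pi^2\lambda^2}.
$$

At fixed $\Delta/\Gamma$ and $\Gamma t$, the term of order $k$ in Eq. (10) is proportional to $\varepsilon^k$. Define the elementary functions

$$
\begin{aligned}
f&=\dot S_2+\Gamma S_2-\Delta X_2, &\qquad \kappa_2&=e^{\Gamma t}\big(fY_0-\dot fS_0/\Delta\big),\\
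\alpha&=e^{\Gamma t}\big(Z_2-X_0Y_2-Y_0X_2-2S_0S_2\big), &\qquad \beta&=\frac{|\kappa_2|^3\,e^{-\Gamma t}}{6\Gamma^2|\Delta|\sqrt{Y_0^2+S_0^2}} .
\end{aligned}
$$

Then $\alpha$ is proportional to $\varepsilon^2$, and $\beta$ to $\varepsilon^6$.

**Result 4.** *Let $\varepsilon\to0$ at fixed $\Delta/\Gamma\neq0$ and $\Gamma t>0$. Then*

$$
\mathcal N_{\rm RHP}(t)=\frac12\int_0^t|\dot\alpha|\,dt'+O(\varepsilon^4), \tag{17}
$$

$$
\mathcal N_{\rm MDR}(t)=\max_{0\le t'\le t}\beta(t')+o(\varepsilon^6),\qquad
\mathcal N_{\rm BLP}(t)=\max\sum_j\beta(t_j)+o(\varepsilon^6). \tag{18}
$$

*The last maximum is over initial directions in the $xy$ plane, and the $t_j$ are the zeros of $y$ in $[0,t]$ under the Lindblad evolution. The leading terms do not vanish. Thus $\mathcal N_{\rm RHP}$ scales as $\lambda^{-4}$, and the other two measures scale as $\lambda^{-12}$.*

*Proof.* We use $1/\Gamma$ as the unit of time in all error terms. For small $\varepsilon$ we have $t<t_{\rm H}$. By Eq. (11) and Cauchy's estimates, the terms $k\ge4$ and their derivatives are $O(\varepsilon^4)$. Inserting the first two columns of $M$ into Eq. (4), and using $X_0Y_0+S_0^2=e^{-\Gamma t}$, gives

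$$
\kappa=\kappa_2+O(\varepsilon^4),\qquad
\gamma=\Gamma-e^{\Gamma t}\big(fS_0+\dot fX_0/\Delta\big)+O(\varepsilon^4). \tag{19}
$$

Moreover,

$$
\gamma-\gamma_z=\frac{d}{dt}\ln\frac{Z}{XY+S^2}=\dot\alpha+O(\varepsilon^4).
$$

By Eq. (5), $\delta_2-\delta_1=O(\varepsilon^4)$. Equation (6) therefore gives $g=|\dot\alpha|/2+O(\varepsilon^4)$, which proves Eq. (17).

Since $\gamma_z>0$, a $z$ component can only reduce a gain in $T$, so we may set $z=0$. By Eq. (7), $T$ grows only while $y$ lies between $0$ and $\kappa x/\gamma$. In that range $\dot y=\Delta x\,[1+O(\varepsilon^2)]$. Each zero of $y$ thus produces one interval of growth, of duration $O(\varepsilon^2)$. Up to $O(\varepsilon^8)$, the gain is

$$
\frac1{T|\Delta x|}\left|\int_0^{\kappa x/\gamma}y(\kappa x-\gamma y)\,dy\right|=\frac{|\kappa|^3\,T}{6\gamma^2|\Delta|}.
$$

A unit vector that the Lindblad evolution carries to the $x$ axis at time $t'$ arrives with length $e^{-\Gamma t'}/(Y_0^2+S_0^2)^{1/2}$. The gain is therefore $\beta(t')+O(\varepsilon^8)$.

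The zeros are simple and their number is bounded. Between consecutive zeros, $T$ drops by an amount of order one, so only one interval counts for $\mathcal N_{\rm MDR}$. An interval cut by the final time can be moved inside $[0,t]$ by an arbitrarily small change of direction, and $\beta(0)=0$. This proves Eq. (18).

It remains to show that the leading terms are nonzero. Equation (16) gives $\kappa_2=2\Delta\Gamma t^3/(3t_{\rm H}^2)+O(t^4)$, so $\beta>0$ for small $t>0$. For $\alpha$, consider the elementary functions at large $t$. The functions $X_0,S_0,Y_0$ decay exponentially, while $X_2,S_2,Y_2$ grow at most polynomially. The double pole of $\tilde Z_2$ at $s=0$ gives $Z_2\sim t/(2\Gamma t_{\rm H}^2)$. Hence the entire function $\alpha$ is not constant. ∎

For large splitting the coefficients simplify. Put $\theta=\Gamma t$. Appendix C shows that

$$
\lim_{\Delta/\Gamma\to\infty}\;\lim_{\varepsilon\to0}\;\frac{\mathcal N_{\rm RHP}}{\varepsilon^2}
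=\frac14\Big[(\theta-2)e^\theta+\theta+2-\frac{\theta^3}{6}+\frac{\theta^4}{12}\Big], \tag{20}
$$

whereas the coefficient of $\varepsilon^6$ in $\mathcal N_{\rm BLP}$ is $O(\Gamma^3/\Delta^3)$. This accounts for the observation in Ref. [6] that at large splitting the first measure stays constant while the second becomes very small.

The points P1 and P3 of that work were interpreted as Markovian and as contractive but not divisible, respectively. By Result 3, neither is contractive. Both have $\lambda=3/8$, so $\varepsilon\approx0.09$ and $\varepsilon^6\approx5\times10^{-7}$. A recovery on this scale is easily hidden by sampling noise.

## V. Conclusions

We have obtained the exact channel of a qubit with a transverse coupling to a GUE environment, up to the Heisenberg time. For nonzero splitting and coupling, the model is non-Markovian according to both divisibility and contractivity. The regimes seen in simulations differ in the size of the violations, which follow different power laws for the two criteria.

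Results 1 and 3 need no assumption on the size of the parameters. The explicit solution (10), however, is established only for $t\le t_{\rm H}$, and Result 4 is asymptotic. The values of the measures at weak coupling, where relaxation continues far beyond $t_{\rm H}$, remain open. They require resumming the exchange terms identified in Appendix B.

## Appendix A: Born series

Here we show that the limit $N\to\infty$ may be taken term by term. The letter $C$ denotes constants that depend neither on $N$ nor on the order of the expansion.

*Spectral input.* We use three known facts about GUE levels, which also apply after unfolding:

1. They arise from a determinantal process with a projection kernel [15].
2. Near $N\xi$, with $\xi$ in the bulk, their correlation functions converge to those of the sine process of density $\nu(\xi)$ [15].
3. Their mean counting function differs from that of the density $\nu(E/N)$ by a bounded amount [16].

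Let $m(\zeta)=\sum_j(\zeta-E_j)^{-1}$ and $\eta=|{\rm Im}\,\zeta|\ge1$. Fact 3 gives $|\langle m\rangle|\le C\ell$. Here $\ell=1$ if ${\rm Re}\,\zeta/N$ lies in a fixed compact part of the bulk, and $\ell=\ln N$ otherwise. Integration by parts, with facts 2 and 3, gives

$$
\langle m(N\xi+\zeta)\rangle\to c(\xi)\mp i\pi\nu(\xi),\qquad \pm{\rm Im}\,\zeta>0,
$$

where $c(\xi)$ is the principal value of $\int\nu(\xi')\,d\xi'/(\xi-\xi')$.

Let $\varphi$ be real with $|\varphi|\le1$. Fact 1 and the inequality $\det(1+A)\le e^{{\rm tr}A}$, valid for Hermitian $A\ge-1$, imply

$$
\ln\Big\langle e^{\sum_j\varphi(E_j)-\langle\sum_j\varphi(E_j)\rangle}\Big\rangle\le\Big\langle\sum_j\varphi(E_j)^2\Big\rangle .
$$

Take for $\varphi$ the real and imaginary parts of $\pm\eta/(\zeta-E)$. The right side is at most $C\eta$, and therefore

$$
\langle|m(\zeta)|^F\rangle\le(C\ell)^F,\qquad 1\le F\le\eta. \tag{A1}
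$$

The same inequality shows that distant levels contribute uniformly little to the fluctuations of $m$. By fact 2, all joint moments of $m(N\xi+\cdot)$ and its derivatives thus converge to those of $c+\Xi'/\Xi$. Here $\Xi(\zeta)=\lim_{a\to\infty}\prod_{|E_j|<a}(1-\zeta/E_j)$ is formed from the sine process.

*Energy filter.* Fix a compact interval $I$ in the bulk. Let $\vartheta$ be real and even, with unit integral and a smooth Fourier transform supported in $[-1,1]$. Set

$$
\chi(E)=\int_{NI}\vartheta\Big(\frac{E-E'}{\sqrt N}\Big)\frac{dE'}{\sqrt N}.
$$

This function is entire, and for every $a$

$$
|\chi(E+i\eta)|\le C_a\,e^{|\eta|}\big(1+{\rm dist}(E,NI)/\sqrt N\big)^{-a}. \tag{A2}
$$

Let $R(\zeta)=(\zeta-H)^{-1}$, and define $W(t)$ by $\int e^{i\zeta t}W(t)\,dt=i\chi(\zeta)R(\zeta)$ for ${\rm Im}\,\zeta>0$. Then $W(t)=\chi(H)e^{-iHt}$ for $t>N^{-1/2}$, and $W(t)=0$ for $t<-N^{-1/2}$.

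For qubit operators $O$ and $\varrho$ of norm at most one, put $h(t)=\langle{\rm Tr}\,OW\varrho W^\dagger\rangle/N$. For $t>N^{-1/2}$,

$$
\big|h(t)-{\rm tr}\,O\Lambda_t[\varrho]\big|\le\frac CN\big\langle{\rm Tr}\,|1-\chi(H)|\big\rangle\le C\Big(1-\int_I\nu\,d\xi\Big)+o(1). \tag{A3}
$$

The last step uses $\|H-H_{\rm e}\|=O(\sqrt N)$, which holds with probability tending to one. With $\zeta_\pm=E\pm is/2$, Plancherel's formula gives

$$
\int e^{-st}h(t)\,dt=\int\frac{dE}{2\pi N}\,\chi(\zeta_+)\chi(\zeta_-)\,\mathcal F,\qquad
\mathcal F=\big\langle{\rm Tr}\,OR(\zeta_+)\varrho R(\zeta_-)\big\rangle. \tag{A4}
$$

*Uniform convergence.* Write $W=\sum_n\lambda^nW_n$ and $w_n(t)^2=\langle{\rm Tr}\,W_nW_n^\dagger\rangle/N$. By Plancherel's formula, $\int e^{-2\eta t}w_n^2\,dt$ is an energy integral of a trace with $2n$ factors $V$ and $2n+2$ unperturbed resolvents. Since $\sigma_x$ flips the qubit, only two sequences of qubit states occur.

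Wick's theorem for $V$ gives a sum over pairings, with one level sum for each face. A face containing $l$ resolvents is bounded by

$$
\eta^{1-l}\max_\pm|m(E+i\eta\pm\Delta/2)|.
$$

For $l=1$ this is immediate. For $l\ge2$ it follows from $\sum_j|\zeta-E_j|^{-2}=|{\rm Im}\,m|/\eta$.

A pairing has at most $n+1$ faces. For $\eta\ge n+1$, Eqs. (A1) and (9) therefore bound the averaged trace by

$$
2\eta^{-2n-2}\sum_\omega(C\ell\eta)^{{\rm faces}(\omega)}\le(C'\ell/\eta)^{n+1}.
$$

Choose $\eta=n+1$ and use Eq. (A2). For any $t_1>0$ and any $a$,

$$
\int_{-1}^{t_1}w_n^2\,dt\le\frac{C(t_1)^{n+1}}{n!}\Big[1+C_a'N^{-a}(\ln N)^{n+1}\Big]. \tag{A5}
$$

Consider $\sum_n\lambda^n\|w_n\|_{L^2}$. The first term of Eq. (A5) gives a convergent series independent of $N$. The second contributes $O(N^{C''-a/2})$ with $C''$ independent of $a$, which tends to zero for large $a$. By the Cauchy–Schwarz inequality, the Born series of $h$ converges in $L^1[-1,t_1]$, uniformly in $N$.

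*The limit.* By partial fractions, each Born coefficient of $\mathcal F$ is the average of a polynomial in $m$ and its derivatives at the four points $\zeta_\pm\pm\Delta/2$. Its coefficients are rational in $s$, with poles only on the imaginary axis. These averages converge at each bulk point $E=N\xi$.

By dominated convergence, each Born coefficient of Eq. (A4) tends to the corresponding coefficient of $\int_I\mathcal F\,d\xi/2\pi$. Together with the bounds above, this gives weak convergence in $t$ of each coefficient of $h$, and hence of $h$ itself. Letting $I$ exhaust the bulk in Eq. (A3) gives weak convergence of $\Lambda_t$.

Appendix B shows that for $t<t_{\rm H}$ the inverse Laplace transform of $\mathcal F/t_{\rm H}$ agrees with ${\rm tr}\,O\Lambda_t^{(\nu)}[\varrho]$, order by order. This proves Eqs. (12) and (13) for almost all $t$ in the stated ranges.

Finally, at finite $N$ the autocorrelation functions $Y$ and $Z$ are characteristic functions of probability measures. By Eqs. (12) and (13), their weak limits tend to one as $t\to0$. Lévy's tail inequality then makes these measures tight. The convergence is therefore locally uniform, and Eq. (3) extends it to $X$ and $S$.

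## Appendix B: Resummation

We fix a bulk point and take it as the origin of energy, so that $\zeta_\pm=\pm is/2$.

*Gaussian rule.* The ratio theorem for the sine process [17] states that

$$
\Big\langle\prod_j\frac{\Xi(a_j)}{\Xi(b_j)}\Big\rangle=
\det\!\Big[\frac{e^{\pm i\pi\nu(b_l-a_j)}}{a_j-b_l}\Big]\Big/\det\!\Big[\frac1{a_j-b_l}\Big],
$$

for nonreal $b_l$, where the sign is that of ${\rm Im}\,b_l$. We need each pair $a_j,b_j$ near one of the points $\zeta_\pm\pm\Delta/2$. We label the indices $+$ or $-$ according to the half plane.

Expand the numerator along the $+$ columns. By Cauchy's determinant formula, the term that uses the $+$ rows equals

$$
\prod_je^{\pm i\pi\nu(b_j-a_j)}\prod_{j\in+,\;l\in-}\frac{(a_j-b_l)(b_j-a_l)}{(a_j-a_l)(b_j-b_l)}.
$$

Its derivatives at $a=b$ are Gaussian moments. Including the shift $c$, they are specified by

$$
\langle m(\zeta)\rangle=c\mp i\pi\nu,\qquad {\rm cov}\big(m(\zeta),m(\zeta')\big)=-\frac1{(\zeta-\zeta')^2} \tag{B1}
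$$

for opposite half planes, and by zero covariance within one half plane.

Every other term exchanges at least one $+$ row with a $-$ row, and so contains a factor $e^{-t_{\rm H}s}$. Compute its derivatives by Cauchy integrals over small disjoint circles of fixed radii. They are bounded by a power of $|s|$ times $e^{-t_{\rm H}{\rm Re}\,s}$, uniformly on $I$. By the Paley–Wiener theorem, these exchange terms contribute nothing for $t<t_{\rm H}$. In that range we may use Eq. (B1) in every Born coefficient.

*Generating function.* Let $K$ be an even supermatrix with $2\times2$ blocks, each acting on $\mathbb C^2\otimes\mathbb C^{1|1}$. The identity on $\mathbb C^{1|1}$ has zero supertrace. Define

$$
\mathcal Z(K)=\big\langle\exp[-{\rm Str}\ln(K-H_{\rm e}-\lambda\sigma_xV)]\big\rangle
$$

as a formal power series in $\lambda$ and $K-K_0$, where $K_0={\rm diag}(\zeta_+,\zeta_-)-\Delta\sigma_z/2$. All Gaussian integrals below stand for their Wick expansions.

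Let $\Pi$ project onto the even direction of $\mathbb C^{1|1}$. Add to $K_0$ the off-diagonal blocks $K_{12}=J=\varrho\otimes\Pi$ and $K_{21}=J'=O\otimes\Pi$. Expanding the logarithm shows that the part of $\mathcal Z$ bilinear in $J$ and $J'$ is $\mathcal F$.

Write $\mathcal Z$ as a Gaussian integral over supervectors $\psi_j$, one for each level. The matrix $K$ enters through $e^{-{\rm str}KP}$, with $P=\sum_j\psi_j\bar\psi_j$. The average over $V$ multiplies this by $\exp[\frac{\lambda^2}{2}{\rm str}(\sigma_xP)^2]$. Hence

$$
\mathcal Z=\exp\Big[\frac{\lambda^2}{2}\,{\rm str}(\sigma_x\partial_K)^2\Big]\mathcal Z_0,\qquad \mathcal Z_0=\mathcal Z|_{\lambda=0}, \tag{B2}
$$

where $\partial_K$ acts on $e^{-{\rm str}KP}$ as $-P$.

*Evaluation of $\mathcal Z_0$.* Consider the Riccati expression

$$
\mathcal R(b)=K_{12}+K_{11}b-bK_{22}-bK_{21}b .
$$

At $K_0$ it is the linear map $b\mapsto isb-\frac\Delta2[\sigma_z,b]$, which is invertible. Thus $\mathcal R(b_*)=0$ has a unique formal solution that vanishes at $K_0$. Conjugation with $\left(\begin{smallmatrix}1&b_*\\0&1\end{smallmatrix}\right)$ makes $K$ block triangular, with diagonal blocks

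$$
K_+=K_{11}-b_*K_{21},\qquad K_-=K_{22}+K_{21}b_* .
$$

The derivative $\mathcal R'(b_*)$ is the map $b\mapsto K_+b-bK_-$.

Let $\mathsf L$ be a primitive of $m$. Then $\mathcal Z_0=\langle\exp[-{\rm str}\,\mathsf L(K_+)-{\rm str}\,\mathsf L(K_-)]\rangle$. By Eq. (B1), the covariance of $\mathsf L$ between the half planes is $-\ln(\zeta-\zeta')$. Integration constants drop out under the supertrace. The Gaussian average is therefore

$$
\mathcal Z_0=\frac{\exp[-c\,{\rm str}K+i\pi\nu\,{\rm str}(K_+-K_-)]}{{\rm Sdet}\,\mathcal R'(b_*)} . \tag{B3}
$$

For any formal function $\phi$,

$$
\int d\bar b\,db\;e^{i\,{\rm str}\,\bar b\mathcal R(b)}\phi(b)=\frac{\phi(b_*)}{{\rm Sdet}\,\mathcal R'(b_*)} .
$$

This is the diagrammatic form of Lagrange inversion [18]. The exponent is linear in $\bar b$, so its connected diagrams are trees or have one loop. The trees solve $\mathcal R(b)=0$ by iteration, and the loops sum to $-{\rm Str}\ln\mathcal R'(b_*)$.

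Now introduce the Dyson–Maleev matrix [12]

$$
Q=\begin{pmatrix}\pi\nu+b\bar b&-2\pi\nu b-b\bar bb\\ \bar b&-\pi\nu-\bar bb\end{pmatrix}.
$$

It satisfies ${\rm str}KQ=\pi\nu\,{\rm str}(K_{11}-K_{22}-2bK_{21})+{\rm str}\,\bar b\mathcal R(b)$. Equation (B3) thus reads

$$
\mathcal Z_0=\int d\bar b\,db\;e^{-{\rm str}KP},\qquad P=c-iQ .
$$

*Restoring the coupling.* Apply Eq. (B2) under this integral. The constant $c$ drops out, because $\sigma_x^2=1$, ${\rm str}\,Q=0$, and ${\rm str}K=0$ at the points we need. Direct multiplication gives

$$
{\rm str}(\sigma_xQ)^2=2\pi\nu\,{\rm str}\,\bar b[\sigma_x,[\sigma_x,b]]+{\rm str}\big([\sigma_x,b]\,\bar b\big)^2 .
$$

The first term supplies the dissipative part of $\mathcal L$. Extracting the part bilinear in $J$ and $J'$, we obtain

$$
\frac{\mathcal F}{t_{\rm H}}=\int d\bar b\,db\;\,{\rm str}\Big[J'\Big(b+\frac{b\bar bb}{t_{\rm H}}\Big)\Big]\,{\rm str}(\bar bJ)\;
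e^{-{\rm str}\,\bar b(s-\mathcal L)b-\frac{\lambda^2}{2}{\rm str}([\sigma_x,b]\bar b)^2}. \tag{B4}
$$

*Reduction to pairings.* Let $\Phi$ and $\Phi'$ be independent Gaussian supermatrices, each with covariance $\langle{\rm str}(A\Phi)\,{\rm str}(B\Phi)\rangle={\rm str}AB$. The quartic term in Eq. (B4) is reproduced by replacing $\mathcal Lb$ with $\mathcal Lb+i\lambda\Phi[\sigma_x,b]$ and averaging. For the cubic insertion we use

$$
{\rm str}(J'b\bar bb)=\big\langle{\rm str}(J'\Phi'b)\;{\rm str}(\bar b\,\Phi'b)\big\rangle .
$$

The integral over $b$ is now Gaussian. No vertex acts on the right $\mathbb C^{1|1}$ index of $b$, so every closed $b$ loop carries the factor ${\rm str}\,1=0$. Only one open line survives, with propagator $G=(s-\mathcal L)^{-1}$. For the cubic insertion, this line has one factor $\Phi'$ in its interior and one at its end.

Write $\Phi=2^{-1/2}\sum_\mu\sigma_\mu\otimes\Phi_\mu$, and likewise for $\Phi'$. On the qubit, the vertices become $i\lambda A_\mu$ and $B_\mu$, with a factor $1/2$ for each pair. In a Wick pairing of the $\Phi_\mu$ and $\Phi'_\mu$, the face containing $\Pi$ gives one, and every other face gives zero. Only the pairings in $\mathcal P_k$ remain.

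The two insertions have the weights $(-\lambda^2)^k$ and $(-\lambda^2)^{k-1}/t_{\rm H}$, with $k$ even. Since $GF_nG\cdots F_1G$ is the Laplace transform of $[F_n\cdots F_1]_t$, we arrive at Eq. (10), order by order in $\lambda$. That series is entire, so it equals the sum of its Taylor series. This completes the proof of Result 2.

## Appendix C: The first correction

The only element of $\mathcal P_2$ is $(13)(24)$. The propagator acts as

$$
G1=1/s,\quad G\sigma_x=u\sigma_x+p\sigma_y,\quad G\sigma_y=q\sigma_y-p\sigma_x,\quad G\sigma_z=v\sigma_z .
$$

Put $U\varrho=[\sigma_x,G\varrho]/2i$. Then $U1=0$, $U\sigma_x=p\sigma_z$, $U\sigma_y=q\sigma_z$ and $U\sigma_z=-v\sigma_y$. Using $\Gamma=2\lambda^2t_{\rm H}$, the transform of the term $k=2$ is

$$
t_{\rm H}^2\tilde\Lambda_2=\Gamma^2\,G\Sigma_UU+\frac\Gamma2\,\Sigma_GU,\qquad
\Sigma_F=\sum_{\mu,\mu'}B_{\mu'}FB_\mu UB_{\mu'}FB_\mu .
$$

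The identity $\sum_\mu\sigma_\mu\otimes\sigma_\mu A=\sum_\mu A\sigma_\mu\otimes\sigma_\mu$ removes one sum:

$$
\Sigma_F\varrho=\sum_\mu F(\sigma_\mu\varrho)\big[(p\sigma_x+q\sigma_y)F(\sigma_\mu\sigma_z)-v\sigma_zF(\sigma_\mu\sigma_y)\big].
$$

Multiplying the Pauli matrices and using $uv=q/s$, we find

$$
\begin{aligned}
\Sigma_U\sigma_z&=p(p^2+q^2-v^2)\,\sigma_x+q(p^2+q^2+3v^2)\,\sigma_y,\\
\Sigma_U\sigma_y&=-v(3q^2-p^2+v^2)\,\sigma_z,\\
\Sigma_G\sigma_z&=p\big[(v+1/s)^2-u^2-2uq+3q^2\big]\sigma_x+\big[q(u^2-q^2+2p^2-3v^2-s^{-2})-2p^2u\big]\sigma_y,\\
\Sigma_G\sigma_y&=\big[2(qu-p^2)/s+v(3q^2-2p^2+v^2-u^2-s^{-2})\big]\sigma_z .
\end{aligned}
$$

Equation (14) follows. As a check, the $x$ and $y$ components of $\tilde\Lambda_2\sigma_y$ satisfy $s\tilde x=-\Delta\tilde y$, as Eq. (3) requires. Neither of the two terms satisfies this separately.

*Large splitting.* Use $1/\Gamma$ as the unit of time, and invert the transforms along circles of radius 2 around $s=0$ and $s=\pm i\Delta$. On the first circle, $p=O(\Delta^{-1})$ and $q,u=O(\Delta^{-2})$. On the other two, $p,q,u$ are bounded, while $v$, $1/s$, $u-q$ and $p^2+q^2$ are $O(\Delta^{-1})$.

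It follows that $\tilde f=\Delta\tilde Y_2/(sq)$ is $O(\varepsilon^2/\Delta)$ on all three circles. Hence $f$ and $\dot f/\Delta$ are $O(\varepsilon^2/\Delta)$. So are $\kappa_2$ and, by Eq. (19), the leading correction to $\gamma$. Thus $\beta=O(\varepsilon^6\Delta^{-4})$. Since $y$ has $O(\Delta)$ zeros, the leading term of $\mathcal N_{\rm BLP}$ is $O(\varepsilon^6\Delta^{-3})$.

The transform $\tilde Z_2/\varepsilon^2$ is $O(\Delta^{-2})$ on the outer circles. On the first circle it tends to $v^5-v^4/2+v^2/(2s^2)$. Consequently $\alpha$ converges, together with its first derivative, to

$$
\frac{\varepsilon^2}{2}\Big[(\theta-2)e^\theta+\theta+2-\frac{\theta^3}{6}+\frac{\theta^4}{12}\Big].
$$

This function has nonnegative Taylor coefficients and is therefore increasing. Equation (17) now gives Eq. (20).
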